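\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\st}{st}
\numberwithin{equation}{section}

\begin{document}

\title[The Characterization Problem in bounded rank]{The Characterization Problem for Krull monoids \\ with class groups of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Krull monoid with finite class group $G$ and prime divisors in all classes. The Characterization Problem asks whether the system of sets of lengths of $H$ determines $G$. We prove that, for every $r$, only finitely many pairs of non-isomorphic groups of rank at most $r$ have the same system of sets of lengths. The value of the Davenport constant is not needed.
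\end{abstract}

\maketitle

\section{Introduction and Main Result} \label{1}

All monoids in this paper are commutative and cancellative. For an element $a$ of a monoid $H$, the set of lengths $\mathsf L(a)$ consists of all $k$ such that $a$ is, up to a unit, a product of $k$ atoms. We write $\mathcal L(H)=\{\mathsf L(a) \mid a\in H\}$. If $H$ is a Krull monoid with class group $G$ and prime divisors in all classes, then $\mathcal L(H)$ depends only on $G$, and we denote it by $\mathcal L(G)$.

Geroldinger and Schmid \cite{GS16} showed that $\mathcal L(G)$ is closed under set addition for exactly seven finite groups. Behind results of this kind stands the question of how much of $G$ can be recovered from $\mathcal L(G)$. We have $\mathcal L(C_1)=\mathcal L(C_2)$ and $\mathcal L(C_3)=\mathcal L(C_2\oplus C_2)$, and the \emph{Characterization Problem} asks whether these are the only coincidences among finite abelian groups (\cite[Section 7.3]{GHK}, \cite[Problem C]{GZ20}). An affirmative answer is known for groups of rank at most two \cite{GS19}, for some further special families (e.g., \cite{BGGP}), and for the groups $C_n^r$ (\cite{GZ17, Zh18}, completed recently by Zhong \cite{Zh26}).

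These proofs rest on a few invariants, chiefly the Davenport constant $\mathsf D(G)$, minimal distances, and elasticities. A general group of rank three or more is not determined by what is known about them. Indeed, $\mathsf D(G)$ is unknown in rank three, and in each rank $r \ge 5$ it exceeds its classical lower bound by arbitrarily large amounts \cite{Wa26}. Our main result treats all groups of any given rank.

\begin{theorem} \label{1.1}
For every $r\in\N$ there is an $n_0 \in \N$ with the following property. Let $H$ and $H'$ be Krull monoids with finite class groups $G$ and $G'$ of rank at most $r$, and with prime divisors in all classes. If $|G|\ge n_0$, then
\[
\mathcal L(H)=\mathcal L(H') \quad\text{if and only if}\quad G\cong G' .
\]
\end{theorem}

Thus, among the groups of rank at most $r$, the Characterization Problem has at most finitely many exceptions. To our knowledge this is new for every $r\ge3$. It falls short of a complete solution in two respects: the proof gives no value for $n_0$, and the rank of both groups has to be bounded.

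Section \ref{2} recalls the reduction to zero-sum sequences and gives an application to curves over finite fields. Theorem \ref{1.1} is proved in Section \ref{3}, and a sketch of the argument follows Proposition \ref{3.1}.

\section{Context and applications} \label{2}

Our notation follows \cite{GHK}. A \emph{sequence} over an abelian group $G$ is an element $T$ of the free abelian monoid with basis $G$. It has a length $|T|$, a sum $\sigma(T)$, a support $\supp(T)$, and multiplicities $\mathsf v_g(T)$. The sequences with sum zero form a Krull monoid $\mathcal B(G)$, whose atoms are the minimal zero-sum sequences. For finite $G$, the maximal length of an atom is $\mathsf D(G)$, and $\mathsf k(T)=\sum_g \mathsf v_g(T)/\ord(g)$ is the cross number of $T$.

\begin{proposition} \label{2.1}~
\begin{enumerate}
\item A Krull monoid $H$ with class group $G$ and prime divisors in all classes satisfies $\mathcal L(H)=\mathcal L(\mathcal B(G))$.
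\item The nonzero elements of a holomorphy ring in a global field form such a monoid, and its class group is finite.
\end{enumerate}
\end{proposition}

\begin{proof}
See \cite[Theorem 3.4.10 and Section 2.11]{GHK}.
\end{proof}

So it suffices to prove Theorem \ref{1.1} for monoids of zero-sum sequences. It then holds for all monoids having the system of sets of lengths of some $\mathcal B(G)$, including the non-Krull examples in \cite[Proposition 2.1]{GS16}. In the following family the bound on the rank is automatic.

\begin{corollary} \label{2.2}
For every $g\in\N$ there is a $q_0$ with the following property. For $i\in\{1,2\}$, let $X_i$ be a smooth, projective, geometrically connected curve of genus $g$ over $\mathbb F_{q_i}$ with Jacobian $J_i$, and let $\mathcal O_i$ be the ring of functions regular outside one rational point. If $q_1\ge q_0$, then $\mathcal O_1$ and $\mathcal O_2$ have the same system of sets of lengths if and only if $J_1(\mathbb F_{q_1})\cong J_2(\mathbb F_{q_2})$.
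\end{corollary}

\begin{proof}
The holomorphy ring $\mathcal O_i$ has class group $J_i(\mathbb F_{q_i})$. This group has rank at most $2g$ and, by Weil's bound, order at least $(\sqrt{q_i}-1)^{2g}$.
\end{proof}

\section{Proof of Theorem \ref{1.1}} \label{3}

We list invariant factors in decreasing order. Thus $G\cong C_{n_1}\oplus\ldots\oplus C_{n_r}$ with $n_r \mid \ldots \mid n_1$, where $n_i=1$ is allowed and $n_i=1$ for $i>r$. The $i$th invariant factor of a subquotient of $G$ divides $n_i$. In particular, the order of a subgroup generated by $i$ elements divides $n_1\cdots n_i$. A \emph{pair} is an atom $g(-g)$, and $\|\cdot\|$ is the $\ell^1$-norm.

\smallskip
\noindent{\bf Drops.} The \emph{drops} of $B\in\mathcal B(G)$, or of $L=\mathsf L(B)$, are the numbers $\max L-l$ with $l\in L$. A factorization of length $\max L$ is called \emph{maximal}, and $B$ is \emph{half-factorial} if $|L|=1$. Split a maximal factorization into parts with products $B_1,\ldots,B_k$. Then the sumset of their sets of drops consists of drops of $B$, whence
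\begin{equation} \label{parts}
\text{fewer than $|L|$ of the $B_i$ fail to be half-factorial.}
\end{equation}

\begin{proposition} \label{3.1}~
\begin{enumerate}
\item For every $d\in\N$ there is a $c(d) \in \N$ such that, for all $p\in\N$, any $c(d)p$ terms from $C_p^d$ include $p$ terms with sum zero.
\item If $G$ has rank at most $r$, $\exp(G)\ge 2r+3$, and $G'$ is finite with $\mathcal L(G)=\mathcal L(G')$, then $\exp(G)=\exp(G')$, and this number occurs equally often among the invariant factors of $G$ and of $G'$.
\end{enumerate}
\end{proposition}

\begin{proof}
See \cite{AD} and \cite[Theorem 1.2]{Zh18}.
\end{proof}

We argue by contradiction in an ultraproduct, where the invariant factors are either unbounded or bounded. We write down products of two atoms having boundedly many lengths, generic drops, and maximal length close to $n_1+\ldots+n_r$. Proposition \ref{3.4}, the heart of the proof, shows that every sequence with such a set of lengths has essentially the shape of our examples. Here a volume estimate replaces the Davenport constant. Small generic modifications of the examples then reveal the unbounded invariant factors (Propositions \ref{3.8} and \ref{3.9}) and the bounded ones (Propositions \ref{3.7} and \ref{3.10}).

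The use of products of two long atoms, and of long sets of lengths modulo $\exp(G)-2$, goes back to work such as \cite{BGGP, GS19}. Lifting zero-sum problems to lattices, where convexity applies, is in the spirit of \cite{AD, Za}. We begin with two lemmas, of which the first starts with a form of the classical majorization inequality. The function $\psi(u)=1-u+u\log u$ is convex, non-negative, and vanishes only at $u=1$.

\begin{lemma} \label{3.2}~
\begin{enumerate}
\item Let $\xi_1\ge\ldots\ge\xi_\nu>\xi_{\nu+1}=0$ and $d_1,\ldots,d_\nu>0$. If $\xi_1\cdots\xi_i\le d_1\cdots d_i$ whenever $\xi_i>\xi_{i+1}$, then $\sum_i(d_i-\xi_i)\ge\sum_i d_i\psi(\xi_i/d_i)\ge0$.
\item Let $v_1,\ldots,v_t\in\Z^\nu\setminus\{0\}$ span $\R^\nu$, let $x_1,\ldots,x_t>0$, and let $\Lambda\subset\Z^\nu$ be a lattice whose quotient has invariant factors $d_1,\ldots,d_\nu$. If $\sum_l\{cv_l \mid c \in \R, |c|\le x_l\}$ contains no nonzero point of $\Lambda$, then $\sum_l x_l\le\sum_i d_i$.
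\end{enumerate}
\end{lemma}

\begin{proof}
1. The difference of the two sums is $\sum_i\xi_i\log\frac{d_i}{\xi_i}=\sum_i(\xi_i-\xi_{i+1})\log\frac{d_1\cdots d_i}{\xi_1\cdots\xi_i}$.

2. Starting with $Y_0=0$, choose a subspace $Y_k\supsetneq Y_{k-1}$ that maximizes
\[
\xi=\frac{1}{\dim (Y_k/Y_{k-1})}\sum_{v_l\in Y_k\setminus Y_{k-1}}x_l ,
\]
until $\R^\nu$ is reached. These maxima are positive and non-increasing. Listing each of them $\dim(Y_k/Y_{k-1})$ times, we get $\xi_1\ge\ldots\ge\xi_\nu$ with sum $\sum_l x_l$.

By maximality and Edmonds' description of the base polytope of a matroid \cite{Ed}, the vector $(x_l/\xi)_{v_l\in Y_k\setminus Y_{k-1}}$ is a convex combination of indicator vectors of bases of $Y_k/Y_{k-1}$. Let $Z_k=\sum_{v_l\in Y_k}\{cv_l\mid 0\le c\le x_l\}$, and normalize volumes by the integer lattices. The image of $Z_k$ in $Y_k/Y_{k-1}$ is $\xi$ times a convex Minkowski combination of lattice parallelepipeds. By the Brunn--Minkowski inequality, its volume is at least $\xi^{\dim(Y_k/Y_{k-1})}$. Each fibre contains a translate of $Z_{k-1}$, so $Z_k$ has volume at least $\xi_1\cdots\xi_i$, where $i=\dim Y_k$. As $Z_k$ injects into $Y_k/(\Lambda\cap Y_k)$, its volume is at most $(\Z^\nu\cap Y_k:\Lambda\cap Y_k)\le d_1\cdots d_i$. Now apply 1.
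\end{proof}

\begin{lemma} \label{3.3}
Let $F,F'$ be finite abelian groups and $c\in\N$. There are $M \in \N$ and $\eta_1,\ldots,\eta_M\in F$ such that $E=\{x\in\{0,1\}^M\mid\sum_k x_k\eta_k=0\}$ has the following property. Let $K\subset A$ be abelian groups with $A/K\cong F'$, let $\varphi\colon A\to\Q^M$ be a homomorphism, let $C$ be a sequence over $A$, and set
\[
E'=\{\varphi(\sigma(T)) \mid T \text{ divides } C,\ \sigma(T)\in K\}.
\]
If $E'\subset E\cup-E$ and $|E'|\ge|E|/c$, then $F$ is isomorphic to a subgroup of $F'$.
\end{lemma}

\begin{proof}
Let the $\eta_k$ list each element of $F$ exactly $N$ times, where $N$ is large. Then $|E|\ge2^{M-|F|}$. Put $q=|F'|$. If $2q$ terms of $C$ in one coset of $K$ had $\varphi_k>0$, they would give two disjoint subsequences with sums in $K$ and $\varphi_k$-value $1$, and their product would have value $2$. The same applies to negative values. So each coset contains fewer than $4q$ terms with $\varphi_k\ne0$.

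Call a term \emph{common} if its coset contains at least $10q$ terms. Given one or two common terms and two coordinates, we can complete these terms to a subsequence with sum in $K$ by terms on which both coordinates vanish. Hence $\varphi(g)$ and $\varphi(g)+\varphi(g')$ lie in $\{0,1\}^M\cup\{0,-1\}^M$ for any two common terms $g,g'$. Thus nonzero values of equal sign have disjoint supports, and values of opposite sign have nested supports. It follows that one of the signs occurs at most once.

After replacing $\varphi$ by $-\varphi$ if necessary, and omitting at most $10q^2$ terms, the nonzero values $\varphi(g)$ are therefore $0$-$1$-vectors with disjoint supports. If there are $t$ of them, then $2^{t+10q^2}\ge|E'|\ge2^{M-|F|}/c$. So all unit vectors occur as values, up to a number of exceptions independent of $N$.

For large $N$ and each $\eta\in F$, some coset $f(\eta)\in A/K$ thus contains $q|F|$ terms whose values are distinct unit vectors, with indices $k$ satisfying $\eta_k=\eta$. Consequently $\sum u_\eta f(\eta)=0$ with $0\le u_\eta<q|F|$ implies $\sum u_\eta\eta=0$. Hence $F$ is a quotient of the subgroup generated by $f(F)$, and so it embeds in $F'$.
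\end{proof}

\smallskip
\noindent{\bf The ultraproduct.} Assume that Theorem \ref{1.1} fails for some $r$. Take counterexamples with $|G|\to\infty$, and from now on let $G$ and $G'$ be their ultraproducts. Numbers, sequences, factorizations and sets of lengths are internal objects, and we use transfer and countable saturation (see \cite{Go}). We have $\mathcal L(G)=\mathcal L(G')$ and $G\not\cong G'$.

A number is \emph{bounded} if its absolute value is at most some standard integer. A set or a sequence is bounded if its cardinality or length is. We write $x=O(y)$ if $x/y$ is bounded, $x=o(y)$ if $x/y$ is infinitesimal, and $x\asymp y$ if $x=O(y)$ and $y=O(x)$. The standard part is denoted by $\st$.

Let $n_1,\ldots,n_s$ be the unbounded invariant factors of $G$, and put
\[
S=n_1+\ldots+n_s \quad\text{and}\quad F=C_{n_{s+1}}\oplus\ldots\oplus C_{n_r}.
\]
So $F$ is an ordinary finite group. Primed letters refer to $G'$. By Proposition \ref{3.1}.2 we have $n_1=n_1'$, whence $s,s'\ge1$, and the roles of $G$ and $G'$ are symmetric. We set
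\[
\mu=\min\{n_s,n'_{s'}\},\qquad \mu'=n'_{s'},\qquad\text{and write } x\approx y \text{ if } x-y=o(\mu).
\]

\smallskip
\noindent{\bf Towers.} A tuple $(g_1,\ldots,g_j)$ in $G$, with $j\le s$, is a \emph{tower} if $K_i=\langle g_1,\ldots,g_i\rangle$ has order $n_1\cdots n_i$ for all $i\le j$. Then $K_i\cong C_{n_1}\oplus\ldots\oplus C_{n_i}$. By induction, $g_i$ has maximal order in $G/K_{i-1}$, and $G/K_i$ has invariant factors $n_{i+1},n_{i+2},\ldots$. Comparing orders gives $n_{i+1}G=n_{i+1}K_i$. Hence the \emph{relation lattice} $\{y\mid\sum y_ig_i=0\}$ has a triangular basis $b_1,\ldots,b_j$, where $b_i\in n_i\Z^j$ has $i$th coordinate $n_i$ and all later coordinates zero. Thus the coordinates $y_j,\ldots,y_1$ of an element of $K_j$ can be chosen one after the other, each $y_i$ in a prescribed complete residue system modulo $n_i$.

A set of lengths $L$ is \emph{admissible for $G$} if $2\in L$, if $|L|$ is bounded, and if no unbounded drop of $L$ lies in $\frac{n_s}{q}\Z+O(1)$ for a bounded $q\in\N$.

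\begin{proposition} \label{3.4}
Let $U,V$ be atoms over $G$ such that $L=\mathsf L(UV)$ is admissible for $G$ and $\max L\ge S-o(\mu)$. Then there are a tower $(g_1,\ldots,g_s)$ and an integer $\Delta\ge1$ such that
\[
U=C_1\prod_{i=1}^s g_i^{n_i-\Delta},\qquad V=C_2\prod_{i=1}^s(-g_i)^{n_i-\Delta},\qquad \Delta\approx|C_1C_2|\approx0 .
\]
\end{proposition}

\begin{proof}
Put $\Delta_0=1$. For $j\in[1,s]$, let $\Delta_j$ be the least positive integer such that, for some tower $(g_1,\ldots,g_j)$, some maximal factorization of $UV$ contains each pair $g_i(-g_i)$ at least $n_i-\Delta_j$ times. Let $j\in[0,s]$ be maximal such that $j=0$ or $\max\{\Delta_j,n_{j+1}\}=o(n_j)$. Fix a corresponding tower and factorization $z$, and put
\[
\Delta=\Delta_j,\qquad m=n_{j+1},\qquad w=\max\{\Delta,m\}.
\]
As $|U|,|V|\ge\max L$, neither atom contains a pair. After changing signs of the $g_i$, we may write $U=C_1\prod_{i\le j}g_i^{n_i-\Delta}$ and $V=C_2\prod_{i\le j}(-g_i)^{n_i-\Delta}$.

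\smallskip
\noindent{\bf A1.} \emph{We have $|C_1C_2|=O(w)$.}

Let $N=\lceil4rw/m\rceil$. For a term $x$ of $C_1$ and $k\in[1,N]$, write $-kmx=\sum_{i \le j} y_ig_i$ with $0\le y_i<n_i$. Call $k$ \emph{good} for $x$ if all $y_i\le n_i-\Delta$. The $i$th coordinate defines a homomorphism $\pi_i\colon K_j\to\Z/n_j\Z$, and $y_i>n_i-\Delta$ implies $k\pi_i(mx)\in[1,\Delta]+n_j\Z$. Since $mG=mK_j$, the element $\pi_i(mx)$ generates a subgroup $t\Z/n_j\Z$ with $t\ge m$. So this happens for at most
\[
\frac{\Delta}{t}\Big(\frac{Nt}{n_j}+1\Big)\le o(N)+\frac N{4r}
\]
values of $k$. Hence half of all $k$ are good for $x$, and some $k$ is good for half of the terms of $C_1$. Put $p=km=O(w)$.

Choose an epimorphism $\Z^{2r}\to G$ mapping the first $j$ unit vectors to the $g_i$, and let $\Theta$ be its kernel. For each of these terms $x$, with lift $\tilde x$ and vector $y=y(x)$, we have $p\tilde x+y(x)\in\Theta$. Suppose there are more than $c(2r)p$ of them. By Proposition \ref{3.1}.1, some $p$ of these vectors have their sum in $p\Theta$. Then the average $\bar y$ of the corresponding $y(x)$ is integral, $0\le\bar y_i\le n_i-\Delta$, and $\sum x+\sum\bar y_ig_i=0$. This is a proper zero-sum subsequence of $U$, a contradiction. The same argument applies to $V$, and {\bf A1} follows.

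\smallskip
If $w=o(\mu)$, then $j=s$ and we are done. Assume that $\mu=O(w)$, and let $j'$ be the largest index with $w=O(n_{j'})$. Then $\max\{1,j\}\le j'\le s$ and $n_{j'+1}=o(w)$. We will show that $\Delta_{j'}=o(w)$. The maximality of $j$ then gives $j'=j$, so that $w=o(w)$, which is absurd. Fix a small standard $\varepsilon>0$.

\smallskip
\noindent{\bf A2.} \emph{There are a maximal factorization and a bounded set $\mathcal A$ of bounded atoms, containing all $g_i(-g_i)$, with the following properties. All but $\varepsilon w$ atoms of the factorization lie in $\mathcal A$, the multiplicity $x_A$ of each $A\in\mathcal A$ satisfies $w=O(x_A)$, and $g_i(-g_i)$ occurs $n_i-O(w)$ times.}

Split $z$ into $M$ parts, with $M$ large and bounded. Distribute the $n_i-\Delta$ copies of each pair evenly, and likewise the $O(w)$ remaining atoms. By \eqref{parts}, the parts that are not half-factorial contain at most $\varepsilon w/2$ of the remaining atoms. We may refactor the other parts at will.

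Let $B_1$ be a half-factorial part. By {\bf A1}, every factorization of $B_1$ satisfies $\sum(|A|-2)=O(w)$, the sum being taken over its atoms. Split off atoms of length greater than $\ell$ as long as possible. For a suitable bounded $\ell$, this removes at most $\varepsilon w/4M$ atoms, of total length $O(w)$. All atoms dividing the rest $B_2$ have length at most $\ell$. Factor $B_2$ using as many pairs $g_i(-g_i)$ as possible. The set $\Omega=\{\sum y_ig_i\mid0\le y_i\le n_i/2M\}$ satisfies $|G|/|\Omega|=O(w^r)$.

For $u\in\{1,\lfloor\sqrt w\rfloor\}$, let $\mathcal A_u$ be the set of the other atoms that occur at least $u$ times in this factorization. Choose a maximal list of distinct $A_1,\ldots,A_k\in\mathcal A_u$, with terms $h_l$ of $A_l$, such that the sets $\Omega+\sum c_lh_l$ with $c_l\in[0,u]$ are pairwise disjoint. Then $(u+1)^k=O(w^r)$. If $h$ is a term of another atom in $\mathcal A_u$, maximality gives a relation
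\[
ch+\sum c_lh_l+\sum y_ig_i=0\quad\text{with}\quad 1\le c\le u,\quad |c_l|\le u,\quad |y_i|\le n_i/2M .
\]
Now $-h_l$ is the sum of the other terms of $A_l$. So $h$ lies in an atom dividing $B_2$ whose terms different from $h$ belong to $\supp(A_1\cdots A_k)\cup\{\pm g_1,\ldots,\pm g_j\}$. This atom has length at most $\ell$, and each $c'\in[1,\ell]$ annihilates at most $\ell^r$ elements of $G$. Thus there are $O((k+1)^\ell)$ possibilities for $h$, and $|\mathcal A_u|=O((k+1)^{\ell^2})$.

Therefore $\mathcal A_{\lfloor\sqrt w\rfloor}$ is bounded, and the atoms of $\mathcal A_1$ outside it occur at most $\sqrt w(\log w)^{O(1)}=o(w)$ times in total. Collect the sets $\mathcal A_{\lfloor\sqrt w\rfloor}$ of all half-factorial parts, discard the atoms of multiplicity $o(w)$, and add the pairs $g_i(-g_i)$. This gives {\bf A2}.

\smallskip
Put $R=\prod_{A\in\mathcal A}A$, $B_0=\prod_{A\in\mathcal A}A^{x_A}$, and $G_0=\supp(R)$. The bounded integral combinations of $G_0$ form an ordinary finitely generated group $\Gamma$. Identify $\Gamma$ modulo torsion with $\Z^\nu$, and let $\bar g$ be the image of $g$. For $g\in G_0$ we have $\bar g\ne0$, since $2\ord(g)\ge\mathsf v_g(UV)$ is unbounded.

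The ultrapower ${}^*\Gamma$ maps to $G$ with torsion-free kernel. Let $\Lambda\subset{}^*\Z^\nu$ be the image of this kernel. The invariant factors $d_1,\ldots,d_\nu$ of ${}^*\Z^\nu/\Lambda$ satisfy $d_i\mid n_i$. For a sequence $T$ over $G_0$, put $\bar\sigma(T)=\sum\mathsf v_g(T)\bar g$, and call $T$ \emph{balanced} if its sum in ${}^*\Gamma$ is zero. There are only finitely many bounded atoms over $G_0$, and by transfer the balanced sequences are exactly their products.

Every bounded zero-sum sequence over $G_0$ divides a bounded power of $R$, so it is half-factorial by \eqref{parts}. Hence some standard linear form $\omega$ on $\Q^{G_0}$ takes the value $1$ on all bounded atoms. A balanced divisor $T$ of $B_0$ has a balanced complement. It is therefore the product of $\omega(T)\asymp|T|$ atoms of a maximal factorization of $UV$.

A \emph{loop} is a nonempty zero-sum sequence over $G_0$ that is not divisible by a bounded atom. Suppose that $T,T'$ are loops such that $TT'$ is balanced and divides $B_0$. For $k\in\mathsf L(T)$ and $k'\in\mathsf L(T')$ we have $k+k'=o(|TT'|)$, and so
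\begin{equation} \label{loop}
\omega(TT')-k-k' \quad\text{is an unbounded drop of } TT' \text{ and of } L .
\end{equation}

For balanced $B$, the zonotope $Z(B)=\sum_g\{c\bar g\mid0\le c\le\mathsf v_g(B)\}$ is symmetric about $0$. There is a bounded $c_0$ such that
\begin{equation} \label{round}
\begin{gathered}
\text{every nonzero $\lambda\in\Lambda\cap Z(B)$ equals $\bar\sigma(T)$ for loops $T,T'$}\\
\text{such that $TT'$ is balanced and divides $BR^{c_0}$.}
\end{gathered}
\end{equation}
To see this, lift $\lambda$ to the kernel and round its real coefficients down. The error lies in a fixed finite subset of $\Gamma$, so it is the sum of a subsequence of $R^{c_0}$. This splits $BR^{c_0}$ into two zero-sum sequences, and we delete bounded atoms from both as long as possible.

\smallskip
\noindent{\bf A3.} \emph{We have $\nu\le j'$. If $\beta=\lfloor\sqrt w\rfloor$ and $B_*=\prod A^{x_A-\beta}$, then $\Lambda\cap Z(B_*)=\{0\}$.}

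Apply \eqref{round} to $B=\prod A^{\lfloor x_A/|L|\rfloor-c_0}$. By \eqref{parts} and \eqref{loop}, $Z(B)$ contains no nonzero point of $\Lambda$. Hence
\begin{equation} \label{small}
\Lambda\cap\tfrac1{2|L|}Z(B_0)=\{0\}.
\end{equation}
The vectors $\bar g_1,\ldots,\bar g_j$ are linearly independent and extend to a basis of $\Q^\nu$ inside $\{\bar g \mid g \in G_0\}$. So Minkowski's theorem gives $n_1\cdots n_jw^{\nu-j}=O(d_1\cdots d_\nu)$. Since $d_i\le n_i$, and $n_i\le w$ for $i>j$, we get $d_i\asymp n_i$ for all $i\le\nu$, and $n_i\asymp w$ for $j<i\le\nu$. Thus $\nu\le j'$, and $\Lambda\subset\frac{n_s}q{}^*\Z^\nu$ for some bounded $q$.

If a loop dividing $B_0$ is a product of $k$ atoms, then one of them, say $W$, has $0\ne\bar\sigma(W)\in\Lambda\cap\frac{|G_0|}kZ(B_0)$. So \eqref{small} yields $k\le2|L||G_0|$.

Now assume that $0\ne\lambda\in\Lambda\cap Z(B_*)$, and take $T,T'$ from \eqref{round}. Let $G_1$ be the set of elements with unbounded multiplicity in $T$. Let $\rho\in\Z^{G_1}$ be a bounded vector with $\sum\rho_gg=0$. Adding any bounded multiple of $\rho$ to the multiplicities of $T$ gives another loop to which \eqref{loop} applies, because $\beta-c_0$ is unbounded. The numbers $k,k'$ in \eqref{loop} are uniformly bounded and $|L|$ is bounded, so $\omega(\rho)=0$. Hence $\omega$ factors on $\Q^{G_1}$ through a standard rational linear form $\phi$ on $\Q^\nu$, and $\omega(T)=\phi(\lambda)+O(1)$. The same holds for $T'$ and $-\lambda$. Thus the drop \eqref{loop} lies in $\frac{n_s}{q'}\Z+O(1)$ for a bounded $q'$. This contradicts admissibility and proves {\bf A3}.

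\smallskip
Lemma \ref{3.2}.2, applied with the weights $\mathsf v_g(B_*)/2$, gives $|B_0|\le2S+o(w)$. On the other hand, $\sum x_A\ge S-\varepsilon w-o(w)$. Hence at most $2\varepsilon w+o(w)$ of the atoms counted by this sum are not pairs.

Let $h_1(-h_1),\ldots,h_k(-h_k)$ be the pairs in $\mathcal A$, with multiplicities $x_1\ge\ldots\ge x_k$, and put $\xi_l=x_l-\beta+1$. Then $\sum\xi_l\ge S-4\varepsilon w$. The $\bar h_l$ are linearly independent. Otherwise there would be a bounded atom $W$ over $\{\pm h_1,\ldots,\pm h_k\}$ with $|W|\ge3$, and $W(-W)$ would have the lengths $2$ and $|W|$. So $k\le j'$, and by {\bf A3} the sums $\sum c_lh_l$ with $0\le c_l<\xi_l$ are distinct. Therefore $\xi_1\cdots\xi_i\le|\langle h_1,\ldots,h_i\rangle|$, and this order divides $n_1\cdots n_i$. Lemma \ref{3.2}.1 yields
\[
n_1+\ldots+n_k\ge S-4\varepsilon w\quad\text{and}\quad\sum_{l \le k} n_l\psi(\xi_l/n_l)\le4\varepsilon w .
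\]
Recall that $w=O(n_{j'})$. For small $\varepsilon$ we conclude that $k=j'$, and that all $\xi_l/n_l$ are so close to $1$ that $\xi_l>n_l/2+1$ and $\xi_1\cdots\xi_i>n_1\cdots n_i/2$. Hence $(h_1,\ldots,h_{j'})$ is a tower. There is a relation $n_lh_l=\sum_{i<l}y_ih_i$ with $|y_i|\le n_i/2$, which shows that $\xi_l\le n_l$. So $\xi_l\ge n_l-4\varepsilon w$ for all $l$, and $\Delta_{j'}\le4\varepsilon w+1$. As $\varepsilon$ was arbitrary, $\Delta_{j'}=o(w)$.
\end{proof}

\smallskip
\noindent{\bf Blocks.} Let $(g_1,\ldots,g_s)$ be a tower, and let $B=C\prod_i(g_i(-g_i))^{t_i}$ be a zero-sum sequence with all $t_i<n_i$. A \emph{block} is a subsequence $T$ of $C$ with sum in $K_s$. A \emph{representation} of $T$ is an integral vector $y$ with $\sigma(T)=\sum y_ig_i$ and $|y_i|\le t_i$. A \emph{partition} is a decomposition of $C$ into blocks, with representations $y^{(1)},\ldots,y^{(k)}$ of sum zero, such that $x_i=\frac12\sum_l|y_i^{(l)}|\le t_i$ for all $i$. Its \emph{weight} is $x_1+\ldots+x_s$.

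Any subsum of the $y^{(l)}$ is a representation whose norm is at most the weight, and $x_i$ is the $i$th coordinate of such a subsum. Merging blocks with equal sign patterns does not change the $x_i$, so we may assume that $k\le2^s$.

\begin{lemma} \label{3.5}
Up to errors $O(|C|+1)$, we have $\max\mathsf L(B)=\sum t_i$, and the drops of $B$ are the weights of the partitions. In particular, the norm of every representation is a drop, up to such an error.
\end{lemma}

\begin{proof}
Since $t_i<n_i$, the atoms of a factorization that do not meet $C$ are pairs. At most $|C|$ atoms meet $C$. They define a partition, and they use up $x_i$ of the pairs $g_i(-g_i)$. Conversely, given a partition, complete each block to a zero-sum sequence by means of its representation, and factor the results. This gives at most $|C|$ atoms besides the unused pairs. For the last statement, take the two blocks $T$ and $T^{-1}C$.
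\end{proof}

\smallskip
\noindent{\bf Test sets.} Write $G=\langle f_1\rangle\oplus\ldots\oplus\langle f_s\rangle\oplus F$ with $\ord(f_i)=n_i$. For a tower $(e_1,\ldots,e_s)$ and unbounded positive integers $\alpha_i\approx0$, put $t_i=n_i-\alpha_i$, $e_0=\sum t_ie_i$, and
\[
U=h_0h_1\cdots h_M\prod_i e_i^{t_i},\qquad V=e_0\prod_i(-e_i)^{t_i},\qquad\text{where } h_0=-e_0-h_1-\ldots-h_M .
\]
We need three types, with $M$ bounded.
\begin{enumerate}
\item[(A)] $s\ge2$, $e_i=f_i$, $M=1$, and $h_1=a_1f_1+\ldots+a_{s-1}f_{s-1}+f_s$.
\item[(B)] $M=0$, $e_1=f_1$, and $e_i=f_i+\kappa_if_1$ for $i\ge2$, where $0\le\tau_i=\kappa_in_i<n_1$.
\item[(C)] $s\ge2$, $e_i=f_i$, and $h_k=a_kf_1+f_2+\ldots+f_s+\eta_k$ with $\eta_k\in F$, for $k\in[1,M]$.
\end{enumerate}
Here $a_k\approx\theta_k\mu$ for prescribed standard reals $\theta_k>0$ such that $\sum\theta_k<1/10$ and $1,\theta_1,\theta_2,\ldots$ are linearly independent over $\Q$.

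Clearly $V$ is an atom, and so is $U$ in type (B). In types (A) and (C), consider a coordinate $i$ in which no $a_k$ occurs, for instance $i=s$. The $i$th coordinates of $h_0,\ldots,h_M$ are positive with sum $\alpha_i$, and that of $e_0$ is $-\alpha_i$. So if $U$ is a product of two zero-sum sequences, one of them contains no $h_k$ and is empty. Thus $U$ is an atom. Moreover, each block other than $e_0$ and $h_0\cdots h_M$ has an $i$th coordinate of absolute value less than $\alpha_i$, and every representation has to use this value. Hence, in types (A) and (C):
\begin{equation} \label{host}
\begin{gathered}
\text{if $h_0,\ldots,h_M$ lie in one block, then $x_i\approx0$ or $x_i\approx n_i$ for all $i$;}\\
\text{otherwise $x_i\approx0$ in each coordinate $i$ in which no $a_k$ occurs.}
\end{gathered}
\end{equation}

\begin{lemma} \label{3.6}
We have $S\approx S'$. In each type, the $\alpha_i$ and $a_k$ can be chosen so that $\mathsf L(UV)=\mathsf L(U'V')$ for atoms $U',V'$ over $G'$ of the form given in Proposition \ref{3.4}.
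\end{lemma}

\begin{proof}
There are boundedly many partitions, so $L=\mathsf L(UV)$ is bounded by Lemma \ref{3.5}, and $\max L\approx S$. Every unbounded drop is a bounded integral combination of $1$, the $n_i$, the $\tau_i$, and the parameters $\alpha_i,a_k$. We check that some parameter really occurs. In type (B), $\alpha_s$ does. In the other types, different coordinates involve different parameters, and an $x_i\in[0,t_i]$ involving none of them is bounded.

Choose the parameters successively so that no nontrivial bounded integral combination of them is congruent modulo $\mu'$ to a bounded integral combination of $1$, the $n_i$ and the $\tau_i$. Each of these countably many conditions excludes boundedly many values in $[1,\mu]$. So saturation allows the choice, within any interval of unbounded length. Then $L$ is admissible for $G'$.

Suppose without restriction that $S\ge S'$. Proposition \ref{3.4} for $G'$ and Lemma \ref{3.5}, applied to a set of type (B), give $S\approx\max L\approx S'$. Hence Proposition \ref{3.4} applies to all test sets, in both directions.
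\end{proof}

As $n_1=n_1'$ and $S\approx S'$, we have $s=1$ if and only if $s'=1$. We treat this case first.

\begin{proposition} \label{3.7}
If $s=s'=1$, then $F\cong F'$.
\end{proposition}

\begin{proof}
Put $n=n_1$ and $d=n-2$. We start with a computation that is valid in both groups. Let $\ord(g)=n$, and let $B=g^x(-g)^yC_0C_1$ be a zero-sum sequence with $x,y\ge n^2$ and $\pm g\notin\supp(C_0C_1)$. Suppose that $C_0$ is bounded, that $\supp(C_1)$ generates a bounded subgroup meeting $\langle g\rangle$ trivially, and that all atoms over $\supp(C_1)$ have cross number $1$.

In a factorization of $B$, boundedly many atoms meet $C_0$. Together they contain boundedly many terms of $C_1$, and $u=O(n)$ terms $-g$. The other atoms are atoms over $\supp(C_1)$, or $g^n$, $(-g)^n$, $g(-g)$. If $(-g)^n$ occurs $k$ times, then the length is
\[
y+(x-y)/n+\mathsf k(C_1)-u-kd+O(1).
\]
Here $ug=\sigma(T)$ for a bounded subsequence $T$ of $C_0C_1$. Conversely, every such $T$ with $\sigma(T)=ug$ and $u\in[0,n-1]$ arises: factor $T(-g)^u$, and complete the rest of $C_0C_1$ by copies of $g$. So the set $\st(\mathsf L(B)/d)\subset\R/\Z$, formed after reduction modulo $1$, is a translate of
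\[
\Pi(B)=\{-\st(u/n)\mid ug=\sigma(T)\text{ for a bounded subsequence $T$ of $C_0C_1$}\}.
\]

Take $\eta_1,\ldots,\eta_M$ and $E$ from Lemma \ref{3.3} with $c=1$, and reals $\theta_k$ as above. Put $h_k=\lfloor\theta_kn\rfloor f_1+\eta_k$, $h_0=-\sum h_k$, and $B_N=(f_1(-f_1))^{nN}h_0\cdots h_M$ for $N\ge n$. Then $\Pi(B_N)=\{\pm\theta\cdot x\mid x\in E\}$. The set $\mathsf L(B_N)$ has boundedly many residues modulo $d$, and they lie in an arc of length less than $d/4$. In particular, they contain no coset of a nontrivial subgroup of $\Z/d\Z$.

Choose $B_N'$ over $G'$ with $\mathsf L(B_N')=\mathsf L(B_N)$. Along an internal subsequence of $N \to \infty$, the multiplicities in $B_N'$ of the elements of some set $G_0$ tend to infinity, and all others are constant. Every atom over $G'$ has cross number $o(n)$. Indeed, its length is $O(n)$ by Proposition \ref{3.1}.1, and only boundedly many of its terms have order below a given standard bound. Since $\max\mathsf L(B_N)\ge nN$ and $\min\mathsf L(B_N)\le2N+O(1)$, some atom $A$ over $G_0$ must have $\mathsf k(A)<1$.

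As $\{n,n\mathsf k(A)\}\subset\mathsf L(A^n)$, the sets $\mathsf L(B_N')$ contain arbitrarily long progressions with difference $n-n\mathsf k(A)$. Hence $d$ divides this difference. So $n\mathsf k(A)=2$, and $A=g(-g)$ with $\ord(g)=n$. Fix $N$ such that $B'=B_N'=g^x(-g)^yC$ with $x,y\ge n^2$ and $\pm g\notin\supp(C)$.

A \emph{minimal block} is a minimal nonempty subsequence $T$ of $C$ with sum in $\langle g\rangle$. Its length is at most $|F'|$. If $\sigma(T)=ag$ with $a\in[2,n-2]$, then $Tg^n(-g)^a$ has the lengths $2$ and $a+1$. So disjoint minimal blocks of this kind put a translate of $\sum\{0,a-1\}$ into the set of residues, and each summand enlarges this sumset. Hence, after deleting boundedly many terms, all minimal blocks have their sum in $\{0,g,-g\}$.

Let a coset of $\langle g\rangle$, of order $q$ in the quotient, contain unboundedly many terms. Any $q$ of the undeleted ones form a minimal block. Exchanging one term shows that they take boundedly many values. A value $h$ of unbounded multiplicity satisfies $qh\in\{0,g,-g\}$, and so $qh=0$, because $h\ne\pm g$, $q\mid n$ and $\ord(g)=n$.

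Thus $C=C_0C_1$, where $C_0$ is bounded and $C_1$ collects the elements of unbounded multiplicity. The latter generate a bounded subgroup. Every minimal block over $\supp(C_1)$ has sum zero, so this subgroup meets $\langle g\rangle$ trivially. An atom over $\supp(C_1)$ with cross number different from $1$ would produce a progression of lengths with bounded difference and unboundedly many terms, which is impossible. So the initial computation applies, and $\Pi(B')$ is a translate of $\Pi(B_N)$.

Fix a $\Q$-linear map $\R\to\Q^M$ that kills $1$ and sends $\theta_k$ to the $k$th unit vector. Compose it with $ug\mapsto-\st(u/n)$, and extend the result to a homomorphism of abstract groups $\varphi\colon G'\to\Q^M$. Take a bounded subsequence of $C$ that realizes all of $\Pi(B')$. Its set $E'$ is a translate $v+(E\cup-E)$, and $v=\varphi(\sigma(T))$ for some subsequence $T$ with sum in $\langle g\rangle$. Replacing the terms of $T$ by their negatives translates $E'$ by $-v$. By Lemma \ref{3.3}, $F$ embeds in $F'$, and the assertion follows by symmetry.
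\end{proof}

From now on let $s,s'\ge2$. For a given test set, $(g_1,\ldots,g_{s'})$ denotes the tower in $G'$ provided by Lemma \ref{3.6}, and $\Lambda'$ its relation lattice. Note that all coordinates of vectors in $\Lambda'$ are multiples of $\mu'$.

\begin{proposition} \label{3.8}
We have $s=s'$ and $n_i\approx n_i'$ for all $i\in[1,s]$.
\end{proposition}

\begin{proof}
We use type (A) and put $a=\sum a_i$. Take the $\theta_i$ so small that each subsum of $n_1,\ldots,n_s$ within distance $3a$ of $\mu'\Z$ is within distance $o(\mu)$ of it. If $h_0$ and $h_1$ lie in different blocks, then $x_s\approx0$ by \eqref{host}, and for $i<s$ we have $x_i\approx a_i$, $n_i-a_i$ or $n_i$. So every drop is
\[
\approx N+\sum_{i<s}\beta_ia_i\quad\text{with } \beta_i\in\{0,1,-1\},
\]
where $N$ is a subsum of $n_1,\ldots,n_s$, and $N=\sum_{i<s,\,\beta_i\ne1}n_i$ unless all $\beta_i$ vanish. The least drop that is not $\approx0$ is $\approx a$.

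Consider a partition over $G'$ of weight $\approx a$ with boundedly many blocks. One of its representations $u$ has $\|u\|\not\approx0$, and then $\|u\|\approx a$ by Lemma \ref{3.5}. Changing signs of the $g_l$, we may assume that all $u_l\ge0$. Let $P=\{l\mid u_l\not\approx0\}$. Call $\lambda\in\Lambda'$ \emph{allowed} if $-n_l'\le\lambda_l<n_l'$ for $l\in P$, and $|\lambda_l|<n_l'$ for $l\notin P$. Put $J(\lambda)=\{l\in P\mid\lambda_l<0\}$. Every subset $J\subset P$ occurs as $J(\lambda)$.

For allowed $\lambda$ with $J(\lambda)=J$, the vector $u+\lambda$ is a representation, and
\[
\|u+\lambda\|\approx\|\lambda\|+\sum_{l\in P\setminus J}u_l-\sum_{l\in J}u_l .
\]
By the choice of the $\theta_i$, it follows that $\|\lambda\|\approx N$ and $\sum_{P\setminus J}u_l-\sum_Ju_l\approx\sum\beta_ia_i$. Comparing $J=\emptyset$ with $J=\{l\}$ gives $u_l\approx\sum_ic_{li}a_i$ with $2c_{li}\in\Z$. Since the $\theta_i$ are independent, we get $\sum_lc_{li}=1$ and $\sum_l|c_{li}|\le1$. So for each $i<s$ there is a set $E_i\subset P$ of one or two elements with $c_{li}=1/|E_i|$ for $l\in E_i$, and $c_{li}=0$ otherwise. The $E_i$ cover $P$.

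Call $J$ \emph{halving} if $|E_i|=2$ and $|E_i\cap J|=1$ for all $i$. If $J(\lambda)$ is not halving, then some $\beta_i$ is nonzero, and
\begin{equation} \label{cover}
\|\lambda\|\approx\sum\{n_i\mid E_i\cap J(\lambda)\ne\emptyset\}.
\end{equation}

Let $\lambda^*$ be allowed with $J(\lambda^*)=P$. Then $\sum_l(n_l'-|\lambda_l^*|)\approx n_s$, and the summands are non-negative multiples of $\mu'$. So $n_s\ge\mu'-o(\mu)$, and by symmetry $n_s\approx\mu'\approx\mu$. Hence, for each such $\lambda^*$, exactly one summand is nonzero, and it equals $\mu'$. Let $l_0$ be its index. All $l\ne l_0$ lie in $P$ and have $\lambda_l^*=-n_l'$.

By symmetry we may now assume that $s\le s'$. If $s'\le3$, the assertion follows from $n_1=n_1'$, $n_s\approx\mu'$ and $S\approx S'$. Suppose that $s'\ge4$ and $S\le5\mu+o(\mu)$. Then either all $n_l'$ with $l \le s'$ equal $\mu'$, or $(n_1',\ldots,n'_{s'})=(2\mu',\mu',\mu',\mu')$, and the assertion follows from Proposition \ref{3.1}.2. So we may assume that
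\begin{equation} \label{large}
s'\ge4\quad\text{and}\quad S\ge6\mu-o(\mu).
\end{equation}

For $l\in J(\lambda^*)$, add the basis vector $b_l$ to $\lambda^*$, and correct the earlier coordinates by multiples of $b_1,\ldots,b_{l-1}$. This gives an allowed $\lambda^l$ with $J(\lambda^l)=J(\lambda^*)\setminus\{l\}$, and all coordinates change by multiples of $n_l'$. Put $p_l=\|\lambda^*\|-\|\lambda^l\|$. For $l\ne l_0$, the $l$th coordinate becomes $0$. Only the coordinate $l_0$ can grow in absolute value, only by $\mu'$, and only if $l_0\in P$. Hence, for $l\ne l_0$,
\begin{equation} \label{unflip}
p_l\ge n_l',\qquad\text{or else}\qquad p_l=0,\quad n_l'=\mu',\quad l_0\in P .
\end{equation}

Assume that $|E_i|=2$ for all $i$, and view the $E_i$ as the edges of a graph on $P$. As $|P|\ge3$, at most one vertex lies on all edges. Each other vertex $l$ has $p_l=0$ by \eqref{cover}. So \eqref{unflip} gives $P=[1,s']$. There are then $2^{s'}$ allowed vectors, one for each $J$. Their average norm is $S'/2$, because the two possible values of $\lambda_l$, given the later coordinates, have absolute values adding up to $n_l'$. If $\pi$ is the proportion of halving sets, then \eqref{cover} yields
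\[
S/2\ge(3/4-\pi)(S-\mu)-o(\mu).
\]
By \eqref{large}, this forces $\pi>1/8$. If the graph has $\gamma\le s'/2$ components, then $\pi\le2^{\gamma-s'}$. So $s'=4$, $\gamma=2$, and all $p_l$ vanish. Then $n_l'=\mu'$ for $l\ne l_0$, and $0=p_{l_0}\ge n'_{l_0}-2\mu'$. This contradicts \eqref{large}. Hence some $E_i$ is a singleton, and \eqref{cover} holds for all allowed vectors.

If $p_k=0$ for some $k\ne l_0$, we replace $\lambda^*$ by $\lambda^k$ and $l_0$ by $k$, and we define the $p_l$ anew. The new vector has the same norm, so its coordinates $l\ne k$ equal $-n_l'$. Its $k$th coordinate is $0$, and it stays $0$ in each $\lambda^l$, since $n_k'=\mu'$. With or without this replacement, the set $J^*=J(\lambda^*)$ meets every $E_i$, and
\[
n_l'\le p_l\approx\sum\{n_i\mid E_i\cap J^*=\{l\}\}\quad\text{for all } l\ne l_0 .
\]
Thus $s'-1\le s-1$, and so $s=s'$. Moreover, there is a bijection $l\mapsto i(l)$ from $[1,s]\setminus\{l_0\}$ to $[1,s-1]$ with $E_{i(l)}\cap J^*=\{l\}$ and $p_l\approx n_{i(l)}$. It follows that $l_0\notin J^*$ and
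\[
\sum_{l\ne l_0}(p_l-n_l')=n'_{l_0}-\mu' .
\]
If $n'_{l_0}=\mu'$, we are done.

Otherwise no replacement was made, $l_0\notin P$, and $\lambda^*_{l_0}\ne0$. The other allowed value of this coordinate has absolute value $\mu'$, and it also extends to an allowed vector with $J=P$. Hence $n'_{l_0}=2\mu'$. So $p_l=n_l'+\mu'$ for one index $l$, and $p_k=n_k'$ for all others. If $n_l'>\mu'$, the passage from $\lambda^*$ to $\lambda^l$ would leave $|\lambda_{l_0}|=\mu'$ unchanged, and $n_l'$ would divide $p_l$. Therefore $n_l'=\mu'\approx n_s$ and $n_{i(l)}\approx2\mu'=n'_{l_0}$. Again the two lists of invariant factors agree up to $o(\mu)$.
\end{proof}

\begin{proposition} \label{3.9}
We have $n_i=n_i'$ for all $i\in[1,s]$.
\end{proposition}

\begin{proof}
By Proposition \ref{3.8}, it suffices to show that $n_s=\mu'$. Assume the contrary. Then $n_s/\mu'$ is not a standard rational number. Since $n_1=n_1'$, the ratio $n_1/n_s$ is unbounded. Let $h<s$ be the largest index such that $n_h/n_s$ is unbounded, and put $S_0=n_{h+1}+\ldots+n_s$.

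For $i \in [h+1,s]$, the class of $n_i$ has unbounded order modulo $\mu'$. So we can choose a test set of type (B) with $\tau_i\equiv\mu'/2s+o(\mu)\pmod{\mu'}$ for $i>h$, and $\tau_i=0$ for $i\le h$. A representation $y$ of $e_0$ has $y_i\in\{t_i,t_i-n_i\}$ for $i\ge2$, and
\[
y_1\equiv t_1+\sum_{i\in I}\tau_i\pmod{n_1},\quad\text{where } I=\{i>h\mid y_i=t_i-n_i\}.
\]
Thus $\|y\|\equiv\pm|I|\mu'/2s+o(\mu)\pmod{\mu'}$. Consequently, a drop within $o(\mu)$ of $\mu'\Z$ is either $\approx0$, or within $o(\mu)$ of $S_0+n_h\Z$.

Over $G'$, the block $C_2$ has the representation $t'=(n_l'-\Delta)_l$. It has the $2^s$ representations $t'-\lambda$ with $\lambda\in\Lambda'$ and $0\le\lambda_l<2n_l'$. Their average norm is $S'/2$, as before. Each norm is within $o(\mu)$ of $\mu'\Z$, and at most one is $\approx0$. Hence $S/2$ is within $o(\mu)$ of $(1-\pi)S_0+2^{-s}n_h\Z$, where $\pi\in\{0,2^{-s}\}$. As $n_h$ divides $S-S_0$, the number $(1/2-\pi)S_0$ is within $o(\mu)$ of $2^{-s}n_h\Z$. But this number is $\asymp\mu$, and $\mu=o(n_h)$, a contradiction.
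\end{proof}

\begin{proposition} \label{3.10}
We have $F\cong F'$.
\end{proposition}

\begin{proof}
We now have $\mu=\mu'=n_s$. Take $\eta_1,\ldots,\eta_M$ and $E$ from Lemma \ref{3.3} with $c=2^s$, and use type (C). Put $D=\{\theta\cdot x\mid0\ne x\in E\}$. Its elements are positive and less than $1/10$, and any two of them are linearly independent over $\Q$. By \eqref{host}, each drop is within $o(\mu)$ of
\begin{equation} \label{drops}
\mu\Z\ \cup\ \mu D\ \cup\ (n_1-\mu D),
\end{equation}
and every element of $\mu D$ occurs in this way.

We work over $G'$. For every block and every $\epsilon\in\{1,-1\}^s$, there is a representation $y$ with $\epsilon_ly_l\in[-\Delta,n_l-\Delta-1]$ for all $l$. Then
\begin{equation} \label{sign}
\epsilon\cdot y\approx\|y\|\quad\text{is within $o(\mu)$ of the set \eqref{drops}.}
\end{equation}

Suppose that a block has a representation $y$ with $u=\st(y/\mu)\ne0$ and $\|u\|<1/10$. Then $\|u\|\in D$. Let $u_l\ne0$, and let $\epsilon$ agree with the signs of $u$ except at $l$. The representation belonging to $\epsilon$ differs from $y$ by a nonzero vector of $\Lambda'$, so its norm exceeds $\mu/2$. This norm is congruent to $\mu(\|u\|-2|u_l|)+o(\mu)$ modulo $\mu$. By \eqref{drops}, we get $\|u\|\le2|u_l|$. Hence $u$ has one nonzero coordinate, or two of equal absolute value.

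We assert that every $\delta\in D$ is the norm of such a vector $u$. Take a partition of weight $\approx\mu\delta$ with boundedly many blocks, and let $u^{(1)},\ldots,u^{(k)}$ be its nonzero vectors $\st(y/\mu)$. They have sum zero, and $\delta=\frac12\sum\|u^{(i)}\|$. All their nonzero subsums have the shape just described. If they are all parallel, we add those pointing in one direction and are done.

Otherwise, note that two of them with different norms must be parallel. Indeed, they are rational vectors multiplied by two rationally independent numbers, and the nonzero coordinates of their sum have equal absolute values. So if they are not all parallel, they all have the same norm $\delta'\in D$. Then $\delta$ is a rational multiple of $\delta'$, whence $\delta=\delta'$. This proves the assertion.

Hence there is one $\epsilon$ such that, for at least $|E|/2^s$ vectors $x\in E$, some block $T_x$ has a representation $y$ with $\epsilon\cdot y\approx\mu\,\theta\cdot x$. The rule $\sum y_lg_l\mapsto\st(\epsilon\cdot y/\mu)$ defines a homomorphism from $K=\langle g_1,\ldots,g_s\rangle$ to $\R/\Z$. Compose it with the linear map used in Proposition \ref{3.7}, and extend the result to a homomorphism of abstract groups $\varphi\colon G'\to\Q^M$. Then $\varphi(\sigma(T_x))=x$, and by \eqref{sign} we have $\varphi(\sigma(T))\in E\cup-E$ for every block $T$.

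The boundedly many blocks $T_x$ cut $C_1C_2$ into boundedly many cells. Replacing each cell by its sum gives an ordinary finite sequence, to which Lemma \ref{3.3} applies with $G'/K\cong F'$. So $F$ embeds in $F'$, and the assertion follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1}]
By Proposition \ref{2.1}, isomorphic class groups yield equal systems of sets of lengths. If the converse failed for arbitrarily large groups of rank at most $r$, we would obtain the non-isomorphic ultraproducts $G$ and $G'$ studied above. They satisfy $n_1=n_1'$. If $s=s'=1$, then $G\cong G'$ by Proposition \ref{3.7}. Otherwise $s,s'\ge2$. Then the unbounded invariant factors agree by Propositions \ref{3.8} and \ref{3.9}, and the bounded ones agree by Proposition \ref{3.10}. In both cases $G\cong G'$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} N.~Alon and M.~Dubiner, \emph{A lattice point problem and additive number theory}, Combinatorica \textbf{15} (1995), 301--309.

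\bibitem{BGGP} P.~Baginski, A.~Geroldinger, D.J.~Grynkiewicz, and A.~Philipp, \emph{Products of two atoms in Krull monoids and arithmetical characterizations of class groups}, European J. Combin. \textbf{34} (2013), 1244--1268.

\bibitem{Ed} J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, Combinatorial Structures and their Applications, Gordon and Breach, 1970, 69--87.

\bibitem{GHK} A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, 2006.

\bibitem{GS16} A.~Geroldinger and W.A.~Schmid, \emph{The system of sets of lengths in Krull monoids under set addition}, arXiv:1407.1967.

\bibitem{GS19} A.~Geroldinger and W.A.~Schmid, \emph{A characterization of class groups via sets of lengths}, arXiv:1503.04679.

\bibitem{GZ17} A.~Geroldinger and Q.~Zhong, \emph{A characterization of class groups via sets of lengths II}, arXiv:1506.05223.

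\bibitem{GZ20} A.~Geroldinger and Q.~Zhong, \emph{Factorization theory in commutative monoids}, Semigroup Forum \textbf{100} (2020), 22--51.

\bibitem{Go} R.~Goldblatt, \emph{Lectures on the Hyperreals}, Graduate Texts in Mathematics 188, Springer, 1998.

\bibitem{Wa26} G.~Wang, \emph{Disproving conjectures on the Davenport and Narkiewicz constants}, arXiv:2609.29878.

\bibitem{Za} D.~Zakharov, \emph{Convex geometry and the Erd\H{o}s--Ginzburg--Ziv problem}, arXiv:2002.09892.

\bibitem{Zh18} Q.~Zhong, \emph{Sets of minimal distances and characterizations of class groups of Krull monoids}, Ramanujan J. \textbf{45} (2018), 719--737; arXiv:1606.08039.

\bibitem{Zh26} Q.~Zhong, \emph{On the Characterization Problem for Krull monoids with homocyclic class group}, arXiv:2610.34288.

\end{thebibliography}

\end{document}
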